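\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[margin=3cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\f}{\mathbf{f}}

\title{Experience and Projection Bias in Effort Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People who project their current tiredness onto the future make plans that they later abandon. Kaufmann (2022) shows that they can waste an entire project's worth of effort, however small the bias, and asks what happens if they notice their changing plans without understanding the cause. I study a person who learns what she will do, but never how she will feel. After finitely many attempts at a task she predicts her behavior correctly. Her bias is intact, yet for every reward on total hours she now spreads her work over time exactly efficiently. With quadratic disutility and any nondecreasing reward, she also loses at most a fixed number of days' disutility, up to rounding, however long the project. More generally, the curvature of marginal disutility bounds the remaining error, and the bounds are sharp for power disutility. With interim deadlines, varying wages and shocks, the worst-case loss per day is of the order of the square root of the bias.
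\end{abstract}

{\small\textbf{\textit{JEL ---}} D83, D91, J22}

\section{Introduction}

Most of us know that we will not do everything we plan in the morning. We may know this without knowing why: the evening's work still looks easy at breakfast, and we have merely seen ourselves skip it too often. This paper asks how much such knowledge is worth to a person with \emph{projection bias}, who expects her future tastes to resemble her current ones more than they will (Loewenstein, O'Donoghue, and Rabin (2003)).

Without it, the bias is expensive. In Kaufmann (2022), a naive person takes up a long task each morning and drops it once she is tired. She may finish in a costly rush, or do nearly all the work and never finish, and this can happen for an arbitrarily small bias. Kaufmann leaves open how a person behaves who is aware that her plans change but not of the reason. The answer is not obvious. Her rested and tired selves still disagree about every remaining hour of work, so the stakes of their disagreement grow with the project, and each self now has a reason to manipulate the others.

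I set out the model in Section 2. In Section 3, a person starts out naive, faces the same task repeatedly, and remembers which plans she carried out. Without experimenting, and without revising her view of her tastes, she ends up predicting her behavior correctly. I then call her \emph{experienced}.

Sections 4 and 5 contain the main results. Section 4 shows that an experienced person makes no mistakes about \emph{when} to work. Whatever total she reaches, she reaches it at the least possible disutility. This holds for every degree of bias below one, every horizon, every sequence of convex daily disutilities, and every reward that depends on total hours. In particular, she neither procrastinates nor starts an all-or-nothing task that she will abandon.

Section 5 turns to \emph{how much} she works. Her choice is bounded by those of two unbiased people whose disutilities are explicit multiples of her own. For quadratic disutility both multiples equal one, and her total loss is that of a bounded number of days. With a bias of one half, the number is three, whereas a naive person can lose every day of the project. For other power disutilities a loss per day survives experience, and I find the exact threshold at which she takes on an all-or-nothing task.

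Section 6 adds interim deadlines, varying wages and shocks. Her selves can now fight at a cost, but the loss per day is at most of order $\sqrt\alpha$, where $\alpha$ is the degree of bias, and this rate cannot be improved. I also give a weaker bound that allows for rest and intensity.

The closest paper is Kaufmann (2022), whose preferences I adopt and whose results concern naive people. The findings also contrast with those for present bias. There, people who foresee their behavior may still delay work inefficiently, and foresight can itself turn a small bias into a large loss (O'Donoghue and Rabin (1999)).

\section{A Model of Experience in Effort Choices}

\subsection{The Formal Model}

\paragraph{Environment}
A person works for one block of $e_t\ge0$ hours on each day $t=1,\dots,T$. Work comes in \emph{moments} of length $\delta>0$, so all choices of hours are multiples of $\delta$. Total hours $Y=\sum_te_t$ cannot exceed some finite $\bar Y$ and earn a reward $B(Y)$, where $B$ is arbitrary. Her utility is $B(Y)-\sum_tD_t(e_t)$. Each $D_t$ is strictly increasing and convex on $[0,\infty)$, with $D_t(0)=0$. After $s$ hours on day $t$, the next moment has disutility per hour
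\[
d_t(s)=\frac{D_t(s+\delta)-D_t(s)}{\delta},
\]
which I call her current \emph{taste}.

\paragraph{Perceived Disutility}
Let $\alpha\in(0,1)$. When her taste is $\lambda$, she perceives a moment with disutility rate $d$ as having rate $(1-\alpha)d+\alpha\lambda$. Up to sunk terms, she therefore ranks schedules by
\begin{equation}\label{eq:perceived}
B(Y)-(1-\alpha)\sum_tD_t(e_t)-\alpha\lambda Y .
\end{equation}

\paragraph{Behavior}
A \emph{situation} consists of the day, the hours worked on earlier days, and the hours worked so far today. In each situation she either works one more moment or stops for the day.

\begin{definition}[Experienced Behavior]
An experienced person takes, in every situation, the action that maximizes \eqref{eq:perceived} at her current taste, given what she will do in later situations. If she is indifferent, she works.
\end{definition}

Backward induction determines this behavior uniquely. Her \emph{loss} is the highest feasible utility minus the utility she obtains, both measured with her actual disutility.

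\subsection{Discussion of the Model}

An experienced person is as biased as a naive one. When rested, she knows that she would quit in the evening, but thinks that quitting would be a mistake. She cannot commit. Discrete moments make her behavior well defined for arbitrary rewards, and the bounds below display their dependence on $\delta$, so that $\delta$ can be taken as small as one likes.

\paragraph{Related Literature}
Experienced behavior is the consistent planning of Strotz (1955) and Pollak (1968), applied to perceived utility. Kleinberg, Oren, and Raghavan (2016) bound the cost of consistent planning under present bias. That bias distorts the weight on the current step, whereas projection distorts the value of all remaining work. My proofs use single crossing in the manner of Milgrom and Shannon (1994).

Huang, Nguyen-Huu, and Zhou (2020) and Hu and Zhou (2024) turn naive stopping rules into consistent ones by repeatedly responding to one's own earlier rule. Ali (2011) studies Bayesian learning about self-control. The rule in Section 3 uses only realized paths. It is related to learning by valuation (Jehiel and Samet (2005)), and the idea that optimism can replace experimentation is familiar from reinforcement learning (Brafman and Tennenholtz (2002)).

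\section{Learning from Abandoned Plans}

Clara, who has $\alpha=1/2$, can earn $11$ by working four one-hour moments today, with disutilities $1$, $3$, $5$ and $7$. At the outset she perceives the cost as $10$ and starts. An hour later she perceives the remaining cost as $12$ and quits. When the task comes up again, it still looks worthwhile. But she remembers that she stops after one hour, so she does not start.

In general, let the person face the same $T$-day problem in successive rounds, caring in each only about that round.

\begin{definition}[Learning from Experience]
The person keeps a record of actions in some situations, initially empty. In each situation she plans the best continuation, at her current taste, among those that agree with her record in all later situations. Ties go to the plan that works at the first point of difference. She then takes the plan's first action. After each round she records her actions on its \emph{final stretch}: the longest final segment in each situation of which her plan was exactly what she went on to do.
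\end{definition}

Thus she is naive wherever she has no record, and the first round is the behavior studied by Kaufmann. She does not expect to repeat decisions that preceded a change of plan.

\begin{proposition}\label{prop:learn}
Let $S$ be the number of situations. After at most $S$ rounds, the person follows the experienced schedule in every round and never changes her plan.
\end{proposition}

The proof, like all others, is in the appendix. It applies to any misperception in any finite deterministic problem. A naive person overrates the options she has not tried, because she thinks that she would follow them up as she now wishes. If she rejects them anyway, she would also reject them knowing the truth.

\section{When People Work}

Suppose that Clara has a long project and fears that she will quit one evening. She might work extra hours today, so that less remains when that evening comes. But those extra hours would have to be chosen late today, when she is more tired than she will be on any evening of an efficient schedule. If she still wants the project then, her later selves need no persuading. The next result shows that no other manipulation distorts her schedule either.

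Let $C(Y)$ be the least total disutility of working $Y$ hours, interpolated linearly between multiples of $\delta$. This function is convex. Write $V=B-C$.

\begin{proposition}\label{prop:efficient}
For any $B$, any $D_1,\dots,D_T$ and any $\alpha\in(0,1)$, let $Y$ be the total hours of an experienced person.
\begin{enumerate}
\item Her schedule is efficient: its disutility is exactly $C(Y)$.
\item For every feasible total $Y'$ and every subgradient $\lambda$ of $C$ at $Y'$,
\[
V(Y')-V(Y)\le\alpha\,[\,C(Y)-C(Y')-\lambda(Y-Y')\,].
\]
\item $V(Y)\ge V(Y\pm\delta)$ whenever these totals are feasible.
\end{enumerate}
\end{proposition}

By the third part, she is fully optimal when $B$ is concave. When $B$ is all-or-nothing, she either does nothing or does exactly the required work, efficiently. Both of the naive patterns in Kaufmann's Proposition 4, wasted effort and late rushing, disappear.\footnote{Numbers of results refer to the arXiv version of Kaufmann (2022).}

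The second part restores a link between the size of the bias and the size of the loss. If $Y^*$ is optimal and the slope of $C$ between $Y$ and $Y^*$ is at most $\bar d$, she loses at most $\alpha\bar d\,|Y-Y^*|$.

\section{How Much People Work}

Proposition \ref{prop:efficient} leaves room for a strongly biased person to pursue the wrong goal. To see why she may not, take the numbers of Kaufmann's multi-day example. Clara has $100$ days to do $500$ hours of work, with $D(e)=e^2/2$, so the task costs $1250$. Suppose that it is barely worth doing.

With $n$ days left, the largest workload worth finishing is proportional to $\sqrt n$. To keep the task worthwhile, Clara must therefore work about $2.5$ hours today, half of an efficient day. If she stops earlier, the task dies. If she stops later, she only passes work on to tomorrow, and she knows it. So the decision rests with the self who has worked $2.5$ hours. That self's marginal disutility equals the average disutility of a five-hour day, and she evaluates the task correctly for every $\alpha$.

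The next result extends this reasoning to arbitrary nondecreasing rewards, where many goals compete. Let all days have the same disutility $D$, twice continuously differentiable on $(0,\infty)$, with
\begin{equation}\label{eq:elastic}
0<r\le \frac{eD''(e)}{D'(e)}\le R<\infty .
\end{equation}
Set $D=D'=0$ on $(-\infty,0]$. For $0\le a<b$ define
\[
\sigma(a,b)=\frac{\int_a^b eD''(e)\,de}{\int_a^b D''(e)\,de},
\qquad
\kappa(a,b)=\frac{D'(\sigma(a,b))}{[D(b)-D(a)]/(b-a)} .
\]
Consider two distant goals that require $a$ and $b$ hours per day. Working $\sigma(a,b)$ hours today leaves the difference in their costs unchanged to first order. The ratio $\kappa(a,b)$ compares the taste at that point with the true cost per hour of choosing the larger goal. Let $\underline\kappa$ and $\bar\kappa$ be the infimum and supremum of $\kappa$, and put
\[
\underline k=1-\alpha+\alpha\underline\kappa,\qquad \bar k=1-\alpha+\alpha\bar\kappa .
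\]

\begin{proposition}\label{prop:bounds}
There is a constant $K_0$, depending only on $\alpha$ and $D$, with the following property. For every $T$, $\delta$ and nondecreasing $B$, the total $Y$ of an experienced person satisfies
\begin{align}
B(Y')-B(Y)&\le\bar k\int_Y^{Y'}D'\Big(\frac vT+\delta\Big)dv &&\text{for all feasible }Y'>Y,\label{eq:up}\\
B(Y)-B(Y')&\ge\underline k\int_{Y'}^{Y}D'\Big(\frac vT-\frac{K_0Y}{T^2}-\delta\Big)dv &&\text{for all feasible }Y'<Y.\label{eq:down}
\end{align}
If $D'$ is concave on $(0,\infty)$ then $\bar k=1$, and if it is convex then $\underline k=1$.
\end{proposition}

As moments become short, $D'(v/T)$ becomes the true marginal cost of the $v$th hour. The term $K_0Y/T^2$ vanishes on long projects with bounded daily hours. Apart from these corrections, an unbiased person with disutility $\bar kD$ would not want to work more than she does, and one with disutility $\underline kD$ would not want to work less. So concave marginal disutility leaves only the risk of overwork, and convex marginal disutility only that of underwork. Quadratic disutility leaves neither.

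\begin{corollary}\label{cor:quad}
Let $D(e)=e^2/2$ and let $Y^*$ be an optimal total. For every $T$ and every nondecreasing $B$, an experienced person loses at most
\[
\Big(2+\max\Big\{1,\frac{\alpha}{1-\alpha}\Big\}\Big)\,D(Y/T)+2\delta\,|Y-Y^*| .
\]
\end{corollary}

The last term is rounding, and $D(Y/T)$ is the disutility of her average day. With $\alpha=1/2$ and short enough moments, Clara completes her task if it pays more than $1250$ and leaves it alone if it pays less than $1212.5$. Each morning she nonetheless thinks that the work ahead is half as costly as it is.

Among power disutilities, only the quadratic has this property.

\begin{proposition}\label{prop:power}
Let $D(e)=e^p/p$ with $p>1$, and let
\[
k_p=1-\alpha+\alpha\,p\,(1-1/p)^{p-1}.
\]
\begin{enumerate}
\item If $p<2$ then $\underline k=k_p<1=\bar k$. If $p>2$ then $\underline k=1<k_p=\bar k$.
\item Consider a task that pays $TB_0>0$ for at least $TE_0>0$ hours, and nothing otherwise. For all large $T$, and all sufficiently small $\delta$ given $T$, an experienced person completes it if $B_0>k_pD(E_0)$ and does not start it if $B_0<k_pD(E_0)$.
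\end{enumerate}
\end{proposition}

Both multipliers in Proposition \ref{prop:bounds} are thus attained: $k_p$ by all-or-nothing tasks, and $1$ by piece rates.

The same threshold appears in Kaufmann's model with a continuum of days. There, a naive person with work $E_x$ left at time $x\in[0,1)$ who stops early each day satisfies
\[
(1-\alpha)(1-x)D\big(E_x/(1-x)\big)+\alpha D'(-\dot E_x)E_x=B_0 .
\]
Substitution shows that $E_x=E_0(1-x)^{1-1/p}$ solves this equation when $B_0=k_pD(E_0)$. This is the borderline path on which she stops early every day and only just finishes. Experience removes the waste on either side of this borderline without moving it.

\section{Deadlines, Shocks, and Rest}

\subsection{Interim Deadlines and Shocks}

Suppose that Clara is paid more on days when work is harder, and is rewarded for progress along the way. An optimal schedule no longer leaves her equally tired each evening, so the argument of Section 4 fails. On easy days she may push ahead to lock in an ambitious goal, and on hard days fall behind to rule it out.

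Formally, let daily hours lie in $[0,1]$, with $1/\delta$ an integer and no other cap, and let tastes lie in $[0,1]$. Day $t$ pays $w_te_t+B_t(y_t)$, where $y_t=e_1+\dots+e_t$, $w_t\ge0$, and $B_t$ is any nondecreasing function. The triple $(D_t,w_t,B_t)$ may depend on the history of an exogenous finite shock process, whose law she knows and whose value she sees each morning. Situations include this history. Experienced behavior is defined as before, using the expectation of \eqref{eq:perceived} with total pay in place of $B(Y)$.

\begin{proposition}\label{prop:sqrt}
In every such environment, the expected loss of an experienced person is at most $(\sqrt{2\alpha}+3\alpha)\,T$. Conversely, for every small enough $\alpha$ there are arbitrarily long environments without shocks in which her loss is at least $\sqrt\alpha\,T/1000$.
\end{proposition}

Conflict between selves can therefore magnify a small bias, but the loss per day still vanishes with $\alpha$, uniformly over horizons and rewards. The reason is that her expected final total rises with her progress so far. Hence there are few levels of progress at which one day's work changes that total by much, and only at those levels do her selves have much to disagree about.

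\subsection{Rest and Intensity}

Finally, let her choose at each of $N$ dates an intensity $a_i\ge0$ from a finite set, with $a_i=0$ meaning rest and $Y=\sum_i a_i\le\bar Y$. Her taste $\theta_i\in[0,1]$ is any function of earlier intensities. Her utility is $B(a_1,\dots,a_N)-\sum_i\theta_ia_i$, where $B$ is arbitrary and may include costs of intensity that do not depend on fatigue. She projects $\theta_i$ as before, and may break ties in any way.

\begin{proposition}\label{prop:rest}
Let $\theta'_1,\dots,\theta'_N$ be the tastes along any feasible plan. The utility of that plan exceeds that of an experienced person by at most
\[
\alpha\bar Y\Big(1+\sum_{i<N}|\theta'_{i+1}-\theta'_i|\Big).
\]
\end{proposition}

The bound involves only the taste changes along the comparison plan. Suppose, for instance, that her taste increases with a fatigue stock that builds with work and decays exponentially, in the spirit of Baucells and Zhao (2019). A constant intensity then makes tastes monotone, so she comes within $2\alpha\bar Y$ of every constant intensity.

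\section{Discussion and Conclusion}

A person can avoid the large losses from projection bias without ever understanding it. When rewards depend on total hours, knowing what she will do makes the timing of her work efficient. With quadratic disutility it makes her choice of goals nearly optimal too.

This depends on her being unable to commit. With a piece rate $w$, quadratic disutility and short moments, she works the optimal $w$ hours a day. Each morning, however, she would pay to bind herself to $w/(1-\alpha)$ hours. A naive person would pay nothing, since she expects to work those hours anyway. Experience thus creates a demand for commitment that it would be harmful to meet.

Three limits remain. Proposition \ref{prop:learn} concerns repetitions of one deterministic task, and its bound on the number of rounds is large. Propositions \ref{prop:efficient} to \ref{prop:sqrt} assume that progress is measured in hours, which excludes multiple tasks and varying productivity. And Proposition \ref{prop:rest} says little when fatigue must rise and fall many times, so the case of breaks within a long sequence of working days is still open.

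\appendix
\section{Proofs}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Proposition \ref{prop:learn}]
Suppose that at the start of a round all recorded actions are experienced actions. Go backward along the round's final stretch. In a situation $x$ of the stretch, her plan is the realized path, which by induction follows experienced behavior after its first action. If the other action is feasible at $x$, then taking it and following experienced behavior agrees with her record. That plan was available and she ranked it lower, with ties going to work. So her action at $x$ is the experienced one. Hence all records are experienced actions, and none is ever overwritten.

When $x$ is recorded, so is the rest of the path from $x$, and this path is her plan at $x$. In later rounds the set of available plans at $x$ shrinks but retains this path, so it remains her plan.

Suppose that a final stretch begins at a situation $x$ other than the initial one. Had $x$ already been recorded, her plan in the preceding situation would have led to $x$ and then followed the record, as she did. That situation would then belong to the stretch. So $x$ is newly recorded. Each round therefore adds a situation until the initial one is recorded, and the claim follows.
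\end{proof}

\subsection{Proofs for Section 4}

Write $\succeq_\lambda$ for the ranking \eqref{eq:perceived}. It has the \emph{single-crossing} property. A weak or strict preference for a schedule with weakly more total hours persists when $\lambda$ falls, and a preference for one with weakly fewer persists when $\lambda$ rises.

Fix a day and the hours $y$ worked before it, and drop the day's index. Let $[e]$ be the schedule that stops at $e$ today and follows experienced behavior from tomorrow, and let $Z(e)$ be its total hours. Let $e^*=e^*(y)$ be her actual hours today. Set $d(-\delta)=-\infty$. The first lemma also covers Section 6.1, with expected totals in place of totals and with $d(1)=1$.

\begin{lemma}\label{lem:day}
On every day $Z$ is nondecreasing, and for feasible $s$ and $e$:
\begin{enumerate}
\item[(a)] $[e^*]\succeq_{d(s)}[s]$ if $s\le e^*$.
\item[(b)] If $e>e^*$, then $[s]\succ_{d(s)}[e]$ for some $s$ with $e^*\le s<e$.
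\item[(c)] $[e^*]\succeq_\lambda[e]$ if $d(e-\delta)\le\lambda\le d(e)$.
\item[(d)] $y+e^*(y)$ is nondecreasing in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Argue backward over days. Assume that the final total is nondecreasing in cumulative hours at the end of today. This is trivial on the last day, and (d) passes it to the day before.

(a) At $s<e^*$ she works, and working leads to $[e^*]$.

(b) Let $s$ be the last point in $[e^*,e)$ at which she would stop, and $e^+$ the first such point at or after $e$. Then $[e^+]\succeq_{d(e)}[e]$. By single crossing, $[s]\succ_{d(s)}[e^+]\succeq_{d(s)}[e]$.

(c) For $e\le e^*$, use (a) and single crossing. For $e>e^*$, let $e'$ be a best stopping point between $e^*$ and $e$ at taste $\lambda$. If $e'>e^*$, then (b) gives $s\in[e^*,e')$ with $[s]\succ_{d(s)}[e']$. Since $d(s)\le\lambda$, also $[s]\succ_\lambda[e']$, a contradiction. So $e'=e^*$.

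(d) Fix cumulative hours $x<z$. Her perceived gain at $x$ from ending the day at $z$ rather than at $x$ depends on $y$ only through
\[
-(1-\alpha)[D(z-y)-D(x-y)]-\alpha\,d(x-y)\,\Delta ,
\]
where $\Delta\ge0$ is the difference in final totals and does not depend on $y$. The gain is thus nondecreasing in $y$. Suppose that $y<y'$ but $y'+e^*(y')<z:=y+e^*(y)$. By (b), the gain is negative for $y'$ at some $x\in[y',z)$. By (a), it is nonnegative for $y$ at that $x$, a contradiction.
\end{proof}

Call a schedule for a set of days \emph{$\lambda$-balanced} if $d_t(e_t-\delta)\le\lambda\le d_t(e_t)$ on each of them. Because each $d_t$ is nondecreasing, an efficient schedule consists of the cheapest moments. So a schedule is efficient exactly when it is $\lambda$-balanced for some $\lambda$, and $\lambda$ can then be any subgradient of the least-cost function at its total. An efficient schedule extends to one for any larger total by adding moments.

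\begin{lemma}\label{lem:balanced}
From any morning, the experienced continuation is weakly preferred at taste $\lambda$ to every feasible $\lambda$-balanced continuation $\f$.
\end{lemma}

\begin{proof}
Let $f$ be today's hours under $\f$. Lemma \ref{lem:day}(c) gives $[e^*]\succeq_\lambda[f]$, and induction on the number of days left gives $[f]\succeq_\lambda\f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:efficient}]
I show by backward induction that her continuation from every morning is efficient. This is trivial on the last day. Suppose that it holds from tomorrow but fails today. Then one of two cases arises.

\textbf{Case 1:} $\lambda:=d(e^*-\delta)$ exceeds the rate $\lambda_0$ of the cheapest later moment that she does not work. Obtain $\f$ from $[e^*]$ by moving today's last moment there. The total is unchanged and the disutility falls, so $\f\succ_\lambda[e^*]$. From tomorrow $\f$ is $\lambda_0$-balanced, so $[e^*-\delta]\succeq_{\lambda_0}\f$ by Lemma \ref{lem:balanced}. As $Z(e^*-\delta)\le Z(e^*)$, this preference persists at $\lambda>\lambda_0$. Hence $[e^*-\delta]\succ_\lambda[e^*]$, contradicting Lemma \ref{lem:day}(a).

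\textbf{Case 2:} $\lambda:=d(e^*)$ is below the rate $\lambda_0$ of the costliest later moment that she works. Obtain $\f$ by moving that moment to today. Again $\f\succ_\lambda[e^*]$, and $[e^*+\delta]\succeq_{\lambda_0}\f$ by Lemma \ref{lem:balanced}. As $Z(e^*+\delta)\ge Z(e^*)$, this persists at $\lambda<\lambda_0$. Hence $[e^*+\delta]\succ_\lambda[e^*]$, contradicting Lemma \ref{lem:day}(c).

This proves part 1. Applying Lemma \ref{lem:balanced} to an efficient schedule for $Y'$ now gives
\[
V(Y)+\alpha C(Y)-\alpha\lambda Y\ge V(Y')+\alpha C(Y')-\alpha\lambda Y',
\]
which is part 2. For part 3, take $Y'=Y\pm\delta$ and let $\lambda$ be the slope of $C$ between $Y$ and $Y'$.
\end{proof}

\subsection{Proofs for Section 5}

Write $F=D'$, let $\bar F(a,b)$ be the average of $F$ over $[a,b]$, and let $x^+=\max\{x,0\}$. By \eqref{eq:elastic},
\begin{equation}\label{eq:scale}
\eta^RF(x)\le F(\eta x)\le\eta^rF(x)\qquad(0<\eta\le1).
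\end{equation}
For $0\le a<b$ it follows that $\bar F(a,b)\ge F(b)/(R+1)$ and that $\sigma(a,b)\ge\sigma(0,b)=b-D(b)/F(b)\ge br/(r+1)$. Since $\kappa(a,b)\to1$ as $a\to b$, we get $0<\underline\kappa\le1\le\bar\kappa<\infty$.

Let $C_n$ be the interpolated least-cost function for $n$ days. Efficient daily hours differ by at most $\delta$, so almost everywhere
\begin{equation}\label{eq:round}
F(u/n-\delta)\le C_n'(u)\le F(u/n+\delta).
\end{equation}
A day's work stretches the required daily paces away from the amount just worked. The next lemma describes the effect on their average cost.

\begin{lemma}\label{lem:stretch}
Let $0\le a<b$, $\tau\in\mathbb R$ and $\rho\ge1$. Put $a_\rho=\tau+\rho(a-\tau)$, $b_\rho=\tau+\rho(b-\tau)$ and $G(\rho)=\bar F(a_\rho,b_\rho)$.
\begin{enumerate}
\item[(a)] If $F(\tau)<\underline\kappa G(1)$, then $G(\rho)\ge G(1)$.
\item[(b)] If $F(\tau)>\bar\kappa G(1)$ and $a_\rho\ge0$, then $G(\rho)\le G(1)$.
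\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate $G(\rho)=[D(b_\rho)-D(a_\rho)]/[\rho(b-a)]$ and integrate by parts. Whenever $b_\rho>0$,
\[
G'(\rho)=\frac{[F(b_\rho)-F(a_\rho)]\,[\sigma(a_\rho^+,b_\rho)-\tau]}{\rho^2(b-a)} .
\]
In case (a), at any point where $G(\rho)=G(1)$ we have $b_\rho>0$ and
\[
F(\sigma(a_\rho^+,b_\rho))\ge\underline\kappa\bar F(a_\rho^+,b_\rho)\ge\underline\kappa G(1)>F(\tau).
\]
So $G'>0$ at all such points, and $G$ cannot fall below $G(1)$. In case (b), the left endpoint is nonnegative for all stretches between $1$ and $\rho$, and in the same way $G'<0$ wherever $G=G(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Consider a morning with $n$ days left and $y$ hours done, and let $Y$ be her final total from there. All totals below are feasible multiples of $\delta$.

\textbf{Part 1.} I show by induction on $n\ge1$ that, for all $Y'\ge Y$,
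\begin{equation}\label{eq:upn}
B(Y')-B(Y)\le\bar k\int_Y^{Y'}F(x(v))\,dv,\qquad x(v)=\frac{v-y}{n}+\delta .
\end{equation}
Suppose not, and let $Y'$ be the smallest violation. Subtracting gives
\begin{equation}\label{eq:viol1}
B(Y')-B(Z)>\bar k\int_Z^{Y'}F(x(v))\,dv\qquad(Y\le Z<Y').
\end{equation}
Extend her efficient continuation to an efficient continuation $\f$ with total $Y'$. It is $\lambda$-balanced for some $\lambda$ and has $f\ge e^*$ hours today. I claim that
\begin{equation}\label{eq:key}
\f\succ_{d(s)}[s]\quad\text{whenever }s\ge e^*\text{ and }Z(s)<Y'.
\end{equation}
Put $Z=Z(s)$ and $\tau=s+\delta$, and let $G$ be the average of $F(x(v))$ over $[Z,Y']$. First, $F(\tau)\le\bar\kappa G$. For $n=1$ this holds because $x(v)\ge\tau$ on $[Z,Y']$. For $n>1$, stopping at $s$ replaces $x$ tomorrow by
\[
x_1(v)=\frac{v-y-s}{n-1}+\delta=\tau+\frac{n}{n-1}\,(x(v)-\tau),
\]
which is positive on $[Z,Y']$. By \eqref{eq:viol1} and the induction hypothesis, the average of $F(x_1)$ there exceeds $G$. So Lemma \ref{lem:stretch}(b) gives $F(\tau)\le\bar\kappa G$.

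Now $d(s)\le F(\tau)$, and $[s]$ costs at least $C_n(Z-y)$ from this morning on. By \eqref{eq:round}, the advantage of $\f$ over $[s]$ at taste $d(s)$ is at least
\[
B(Y')-B(Z)-(1-\alpha+\alpha\bar\kappa)\,G\,(Y'-Z),
\]
which is positive by \eqref{eq:viol1}. This proves \eqref{eq:key}.

Lemma \ref{lem:balanced} gives $[f]\succeq_\lambda\f$. If $Z(f)<Y'$, then \eqref{eq:key} and $\lambda\le d(f)$ would give the opposite strict preference. So $Z(f)\ge Y'$. Let $e$ be a best stopping point at taste $\lambda$ in $\{s\le f:Z(s)\ge Y'\}$. Then $e>e^*$. Take any $s\in[e^*,e)$, so that $d(s)\le\lambda$. If $Z(s)\ge Y'$, then $[e]\succeq_\lambda[s]$, and hence $[e]\succeq_{d(s)}[s]$. Otherwise, $[e]\succeq_\lambda[f]\succeq_\lambda\f$ and single crossing give $[e]\succeq_{d(s)}\f\succ_{d(s)}[s]$. This contradicts Lemma \ref{lem:day}(b). So \eqref{eq:upn} holds, and with it \eqref{eq:up}.

\textbf{Part 2.} Define the constants
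\[
c=\frac Rr,\quad \beta=\frac{1-\alpha}{\alpha},\quad q=\min\Big\{1,\frac\beta c\Big\},\quad
\gamma=\Big(\frac{\underline\kappa}{R+1}\Big)^{1/r},\quad K=\frac{2c}{\gamma q}.
\]
For the given morning, now put
\[
m=n+K,\qquad b=\frac{Y-y}{m+c}-\delta,\qquad x(v)=\frac{v-y-c(b+\delta)}{m}-\delta ,
\]
so that $x(Y)=b$. Up to rounding, $x(v)$ is the pace needed to reach $v$ with $K$ extra days and a head start of $c$ days' work. I show by induction on $n\ge0$ that
\begin{equation}\label{eq:downn}
B(Y)-B(Y')\ge\underline k\int_{Y'}^YF(x(v))\,dv\qquad(0\le Y'\le Y).
\end{equation}
For $n=0$ we have $Y=y$, the integral is zero, and $B$ is nondecreasing. Let $n\ge1$, and suppose that $Y'$ is the largest violation. Then
\begin{equation}\label{eq:viol2}
0\le B(Z)-B(Y')<\underline k\int_{Y'}^ZF(x(v))\,dv\qquad(Y'<Z\le Y).
\end{equation}
Hence $x(Z)>0$ for all such $Z$. In particular $b>0$ and $Y'\ge y$. Put $a=x(Y')^+$, and define $\mu$ by $F(\mu)=\underline\kappa\bar F(a,b)$. By \eqref{eq:scale}, $\gamma b\le\mu\le b$. Let $s\le e^*$ be the first stopping point with $Z(s)>Y'$, and put $\xi=s-\delta$.

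\emph{Step 1: $\xi\le\mu-cb/(m-1)$.} Suppose first that $s>0$. Let $s'$ be the smaller of $\xi$ and the least multiple of $\delta$ that is at least $b$. Then $y+s'\le Z(s')\le Y'$. Let $\f$ be a cheapest continuation with total $Y'$ among those with $f\ge s'$ hours today, and let $\lambda$ be the rate of the cheapest moment that it does not use. From tomorrow $\f$ is $\lambda$-balanced, and $\lambda\le d(f)$.

If $f>s'$, then $\f$ is $\lambda$-balanced today as well, and $\lambda\ge d(s')$. Lemma \ref{lem:balanced} and $Y>Y'$ give $[e^*]\succeq_{d(s')}\f$. If $f=s'$, then Lemma \ref{lem:balanced} and $Z(s')\le Y'$ give $[s']\succeq_{d(s')}\f$, and Lemma \ref{lem:day}(a) again gives $[e^*]\succeq_{d(s')}\f$.

Both $[e^*]$ and $\f$ minimize disutility subject to working at least $s'$ today. The $j$th cheapest moment beyond those first $s'$ hours costs at least as much as the $j$th cheapest moment overall. So the marginal cost of this constrained problem at total $v$ is at least
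\[
C_n'(v-y-s')\ge F\Big(\frac{v-y-s'}{n}-\delta\Big)\ge F\Big(\frac mn x(v)\Big)\ge\Big(\frac mn\Big)^rF(x(v)),
\]
where the middle inequality uses $s'\le c(b+\delta)$. Moreover, $\int_{Y'}^YF(x(v))\,dv=m(b-a)\bar F(a,b)$ and $Y-Y'\ge m(b-a)$. Thus $[e^*]\succeq_{d(s')}\f$ implies
\[
B(Y)-B(Y')\ge m(b-a)\big[(1-\alpha)(m/n)^r\bar F(a,b)+\alpha F(s')\big].
\]
Comparing with \eqref{eq:viol2} at $Z=Y$, and using $\bar F(a,b)\ge F(\mu)$,
\begin{equation}\label{eq:pivot}
F(s')<F(\mu)\big[1-\beta\big((m/n)^r-1\big)\big]\le F(\mu)\,(n/m)^{\beta r}.
\end{equation}
So $s'<\mu\le b$, which forces $s'=\xi$. By \eqref{eq:scale},
\[
\xi\le\mu(1-K/m)^{\beta/c}\le\mu(1-qK/m).
\]
This also holds if $s=0$, since then $\xi<0$. In either case $\mu-\xi\ge\gamma qKb/m=2cb/m\ge cb/(m-1)$.

\emph{Step 2: the contradiction.} Put $Z=Z(s)$ and $b_1=x(Z)\in(a,b]$. Let $x_1$ be tomorrow's version of $x$ after stopping at $s$, and let $b'=x_1(Z)$ be tomorrow's version of $b$. The definitions give
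\[
x_1(v)=\tau+\frac m{m-1}\,(x(v)-\tau),\qquad\text{where }\tau=\xi+c(b'-b).
\]
Evaluating at $Z$ and eliminating $b'$,
\begin{equation}\label{eq:tau}
\tau=\xi-c(b-b_1)+\frac{c\,(b_1-\tau)}{m-1}.
\end{equation}
If $\tau>0$, then $b_1-\tau<b$, and Step 1 yields
\begin{equation}\label{eq:taubound}
\tau<\mu-c(b-b_1).
\end{equation}
With $\eta=b_1/b$, the right side is at most $\mu[1-c(1-\eta)]\le\mu\eta^c$. By \eqref{eq:scale},
\[
F(\tau)<\eta^{R}F(\mu)=\underline\kappa\,\eta^R\bar F(a,b)\le\underline\kappa\bar F(\eta a,\eta b)\le\underline\kappa\bar F(a,b_1).
\]
If $\tau\le0$, then $F(\tau)<\underline\kappa\bar F(a,b_1)$ holds trivially. Apply Lemma \ref{lem:stretch}(a) on the part of $[Y',Z]$ where $x\ge0$. Together with the induction hypothesis, it gives
\[
B(Z)-B(Y')\ge\underline k\int_{Y'}^ZF(x_1(v))\,dv\ge\underline k\int_{Y'}^ZF(x(v))\,dv,
\]
contradicting \eqref{eq:viol2}. This proves \eqref{eq:downn}. For $n=T$, $y=0$ and $0\le v\le Y$, we have $x(v)\ge v/T-(K+c)Y/T^2-\delta$. So \eqref{eq:down} holds with $K_0=K+c$.

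\textbf{Part 3.} If $F$ is concave, then $F(\sigma)\le F(e)+F'(e)(\sigma-e)$. Average this over $[a,b]$ with $\sigma=\sigma(a,b)$. The last term averages to zero, so $\kappa(a,b)\le1$. If $F$ is convex, the inequalities are reversed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
Here $r=R=c=\underline k=\bar k=1$ and $\mu=(a+b)/2$. In Part 2, the value of $K$ served only to obtain \eqref{eq:taubound}. I check that $K=\max\{1,1/\beta\}$ suffices. By \eqref{eq:pivot}, or trivially if $s=0$, we have $\xi<\mu-\mu/(m-1)$. If \eqref{eq:taubound} failed, then $b_1-\tau\le b-\mu\le\mu$, and \eqref{eq:tau} would imply \eqref{eq:taubound} after all. So \eqref{eq:downn} holds with this $K$.

Her loss is $V(Y^*)-V(Y)$ by Proposition \ref{prop:efficient}. If $Y^*\ge Y$, then \eqref{eq:up} and \eqref{eq:round} bound it by $2\delta(Y^*-Y)$. If $Y^*<Y$, then \eqref{eq:downn} and \eqref{eq:round} bound it by $2\delta(Y-Y^*)$ plus
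\[
\int_0^Y\Big[\frac vT-(x(v)+\delta)^+\Big]dv=\frac{Y^2}{2}\Big[\frac1T-\frac{1}{m+2+1/m}\Big]\le(K+2)\frac{Y^2}{2T^2},
\]
where $m=T+K$ and the integrand is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
\textbf{Part 1.} Put $r=p-1$. The ratio $\kappa(a,b)$ depends only on $b/a$. For $a=\exp(-z)$ and $b=\exp(z)$,
\[
\sigma=\frac{r\sinh pz}{p\sinh rz},\qquad \bar F=\frac{\sinh pz}{p\sinh z},\qquad
z\frac{d\log\kappa}{dz}=(r-1)h(pz)-rh(rz)+h(z),
\]
where $h(x)=x\coth x$. This function is strictly convex, since $h''=2(h-1)/\sinh^2x$. If $r>1$, then $r=\frac{r-1}{r}p+\frac1r$, so the derivative is positive by Jensen's inequality. If $r<1$, then $1=(1-r)p+r\cdot r$, so it is negative. Hence $\kappa$ moves strictly monotonically from $1$ to $\kappa(0,b)=p(1-1/p)^{p-1}$.

\textbf{Part 2.} Round the requirement up to a multiple of $\delta$, and fix a prize $\Pi>0$. By Proposition \ref{prop:efficient} and Lemma \ref{lem:day}, there are thresholds $u_n^\delta$, with $u_0^\delta=0$, such that with $n$ days and $u$ hours left she finishes efficiently if $u\le u_n^\delta$ and otherwise does nothing. Let $\underline u_n$ and $\bar u_n$ be their lower and upper limits as $\delta\to0$. Put $q=1-1/p$ and define $A$ by $k_pD(A)=\Pi$. I show that $\underline u_n/n^q$ and $\bar u_n/n^q$ tend to $A$. By homogeneity both limits $\underline u_n,\bar u_n$ are proportional to $\Pi^{1/p}$, so the claim then follows with $\Pi=TB_0$.

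\emph{Lower bound.} Take $0<A'<A$, $q<q'<1$ and $\varepsilon>0$. Put $g_n=\min\{A'n^q,\varepsilon n^{q'}\}$ and $s_n=g_n-g_{n-1}$. Then $s_n\le[1-(1-1/n)^{q'}]g_n$, which is below $g_n/n$ for $n\ge2$. Also $nD(g_n/n)\le D(A')$. Hence, uniformly in $\varepsilon$,
\[
H_n:=(1-\alpha)nD(g_n/n)+\alpha F(s_n)g_n\le D(A')\big[1-\alpha+\alpha p\,(q'+o(1))^{p-1}\big]
\]
as $n\to\infty$. Choosing $q'$ close to $q$, and then $\varepsilon$ small, makes $H_n<\Pi$ for every $n\ge1$.

Suppose that $\underline u_{n-1}\ge g_{n-1}$, and let $u\to g_n$ as $\delta\to0$. Let $f$ be today's hours in an efficient completion. For small $\delta$ we have $u-f\le u_{n-1}^\delta$, so $[f]$ is an efficient completion. If she does not finish, Lemma \ref{lem:day}(b) gives $s<f$ with $[s]\succ_{d(s)}[f]$. Then $[s]$ cannot be a completion, so $s<u-u_{n-1}^\delta\le s_n+o(1)$ and $\Pi<(1-\alpha)C_n(u)+\alpha d(s)u$. For small $\delta$ this contradicts $H_n<\Pi$. By induction $\underline u_n\ge g_n$, and $g_n=A'n^q$ for large $n$.

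\emph{Upper bound.} Take $A'>A$ and $0<q'<q$, and now put $g_n=\max\{A'n^q,Mn^{q'}\}$. Then $q'g_n/n\le s_n\le g_n/n$. Since $(1-\alpha)D(u_1^\delta)\le\Pi$, we have $\bar u_1\le g_1$ for large $M$.

Suppose that $n\ge2$ and $\bar u_{n-1}\le g_{n-1}$, but $\bar u_n>g_n$. Along a sequence $\delta\to0$ she then finishes from some $u\to g_n$, while stopping at some $s\to s_n$ would mean quitting. Lemma \ref{lem:day}(a) gives, in the limit,
\begin{align*}
\Pi&\ge(1-\alpha)[nD(g_n/n)-D(s_n)]+\alpha F(s_n)g_{n-1}\\
&\ge(1-1/n)\,nD(g_n/n)\,[1-\alpha+\alpha p\,(q')^{p-1}].
\end{align*}
For $q'$ close to $q$ this fails for all large $n$, because $nD(g_n/n)\ge D(A')$. For large $M$ it fails for the remaining $n$ too. So $\bar u_n\le g_n$ for all $n$, and $g_n=A'n^q$ for large $n$.
\end{proof}

\subsection{Proofs for Section 6}

\begin{proof}[Proof of Proposition \ref{prop:sqrt}]
\textbf{Upper bound.} Let $\mathbb E_t$ condition on the shocks up to the morning of day $t$. Let $Y_t(y)\in[0,T]$ be her expected final total on that morning if $y$ hours are done, with $Y_{T+1}(y)=y$. It is nondecreasing in $y$ by Lemma \ref{lem:day}. For a policy, let $P$ be expected pay minus $1-\alpha$ times expected disutility. Along any policy with cumulative hours $(y_t)$, put
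\[
\Delta_t=\mathbb E_tY_{t+1}(y_t)-Y_t(y_{t-1}).
\]
Compare switching from this policy to experienced behavior on day $t$ with switching on day $t+1$. By Lemma \ref{lem:day}(c) with $\lambda=d_t(e_t)\in[0,1]$, the earlier switch lowers $P$ by at most $\alpha\mathbb E\Delta_t^+$. Summing over days,
\begin{equation}\label{eq:hybrid}
P(\text{experienced})\ge P(\text{policy})-\alpha\,\mathbb E\sum_t\Delta_t^+ .
\end{equation}
Let $(y_t^*)$ be an optimal policy, with expected utility $U^*$. For $j=0,\dots,J-1$, define policy $j$ by $y_t=\min\{t,y_t^*+j\}$. It works at least as much as the optimum every day, and at most $j$ hours more in total. So its $P$ is at least $U^*-j$.

Under policy $j$, the days with $t\le y_t^*+j$ form an initial segment, and whether day $t$ belongs to it is known that morning. On these days the policy works the maximum, so $\Delta_t\ge0$. Their expected sum telescopes and is at most $T$. The first day after the segment contributes at most $T$. On each later day $y_{t-1}=y_{t-1}^*+j$, and
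\[
\Delta_t^+\le\mathbb E_t\big[Y_{t+1}(y_{t-1}^*+j+1)-Y_{t+1}(y_{t-1}^*+j)\big].
\]
For fixed $t$, these are increments of one monotone function over nonoverlapping intervals, so their sum over $j$ is at most $T$.

Average \eqref{eq:hybrid} over $j$. Since her expected utility is at least $P(\text{experienced})-\alpha T$, her loss is at most $3\alpha T+(J-1)/2+\alpha T^2/J$. Take $J=\lceil\sqrt{2\alpha}\,T\rceil$.

\textbf{Lower bound.} Let $\alpha\le1/2$ and $\delta=1$. Put $M=\lceil\alpha^{-1/2}\rceil$, take any odd $L\ge M$, and set $N=4ML$ and $T=3N$. Let $\gamma_0=-L$, and let $\gamma_t$ move in unit steps up to $L$, down to $-L$, and so on until $\gamma_N=-L$. Day $t\le N$ is \emph{easy}, with taste $1/2$, if $\gamma_t>\gamma_{t-1}$, and \emph{hard}, with taste $1$, otherwise. All later days are easy. Put $z_t=2y_t-t$, which by parity never equals $\gamma_t$. Set
\[
w_t=(1-\alpha)d_t(0)-\frac{(N-t+1)^+}{4N}\ge0,\qquad B_t(y)=\frac{2y-|2y-t|}{8N}\quad(t\le N).
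\]
Let $Y_-=N$ and $Y_+=2N+(N-L+1)/2$. The only other reward is $B_T$. It is $0$ below $Y_-$, equals $T$ on $[Y_-,Y_+)$, and equals $T+\frac34\alpha(Y_+-Y_-)$ from $Y_+$ on. At taste $\lambda$ she then maximizes
\[
B_T(Y)-\alpha\lambda Y-\frac1{8N}\sum_{t\le N}|z_t| .
\]
Call the last sum, with its factor, the penalty. After day $N$ her taste is constant. She goes to $Y_+$ if it is feasible, that is if $z_N>\gamma_N$, and to $Y_-$ otherwise. Penalties aside, she prefers $Y_+$ to $Y_-$ by at least $\alpha N/4$ on easy days, and $Y_-$ to $Y_+$ by as much on hard days.

I claim that from any position she stays on her side of $\gamma$ until day $N$, and minimizes the penalty subject to this. Argue backward. If neither action on day $t$ crosses $\gamma$, both lead to the same total and she minimizes the penalty. Otherwise the two actions lead to $\gamma_t\pm1$. Crossing from above is possible only on easy days, and from below only on hard days. In both cases crossing gives the total that she likes less, so it suffices to show that the two penalties differ by less than $\alpha N/4$.

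A path that starts at $\gamma_t+1$ and stays above $\gamma$ has $\sum_{i=t}^N|z_i|\ge\sum_{i=t}^N\gamma_i^+$. It can come within $N+L^2$ of this bound, by climbing for at most $L$ steps to $\max\{\gamma_i+1,\ i\bmod2\}$ and then following that path. The same holds below $\gamma$, with $(-\gamma_i)^+$ in place of $\gamma_i^+$. Since $|\sum_{i=t}^N\gamma_i|\le L^2$, the penalties differ by at most
\[
\frac{N+2L^2}{8N}\le\frac{6L^2}{8N}<\frac{\alpha N}{4}.
\]
This proves the claim.

She starts above $\gamma$, so her penalty is at least $ML^2/(8N)=L/32$. By working on alternate days until day $N$, she could reach the same total with a penalty of at most $1/8$. Her true utility is $B_T(Y)$ minus the penalty minus $\alpha\sum_t d_t(0)e_t$. Hence her loss is at least $L/32-1/8-\alpha T$. Finally, $L=T/(12M)\ge\sqrt\alpha\,T/24$ and $T\ge12/\alpha$, so this exceeds $\sqrt\alpha\,T/1000$ for small $\alpha$.
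\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rest}]
Follow the comparison plan before date $i$ and experienced behavior from then on. Let $Y_i$ be the resulting total work, $A_i$ the disutility and $U_i$ the utility. Index $1$ is thus experienced behavior, and index $N+1$ is the plan. At date $i$ she could follow the plan once more, so
\[
(U_i+\alpha A_i)-(U_{i+1}+\alpha A_{i+1})\ge\alpha\theta_i'(Y_i-Y_{i+1}).
\]
Summing by parts,
\begin{align*}
\frac{U_{N+1}-U_1}{\alpha}\le{}&(A_1-\theta_1'Y_1)+(\theta_1'Y_{N+1}-A_{N+1})\\
&+\sum_{i=2}^N|\theta_i'-\theta_{i-1}'|\,|Y_i-Y_{N+1}| .
\end{align*}
The first two terms are at most $(1-\theta_1')\bar Y$ and $\theta_1'\bar Y$, and $|Y_i-Y_{N+1}|\le\bar Y$.
\end{proof}

\section*{References}

Ali, S. Nageeb. 2011. ``Learning Self-Control.'' \emph{Quarterly Journal of Economics} 126 (2): 857--893.

Baucells, Manel, and Lin Zhao. 2019. ``It Is Time to Get Some Rest.'' \emph{Management Science} 65 (4): 1717--1734.

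Brafman, Ronen I., and Moshe Tennenholtz. 2002. ``R-max: A General Polynomial Time Algorithm for Near-Optimal Reinforcement Learning.'' \emph{Journal of Machine Learning Research} 3: 213--231.

Hu, Sang, and Zihan Zhou. 2024. ``From Time-Inconsistency to Time-Consistency for Optimal Stopping Problems.'' arXiv:2404.02498.

Huang, Yu-Jui, Adrien Nguyen-Huu, and Xun Yu Zhou. 2020. ``General Stopping Behaviors of Na\"ive and Noncommitted Sophisticated Agents, with Application to Probability Distortion.'' \emph{Mathematical Finance} 30 (1): 310--340.

Jehiel, Philippe, and Dov Samet. 2005. ``Learning to Play Games in Extensive Form by Valuation.'' \emph{Journal of Economic Theory} 124 (2): 129--148.

Kaufmann, Marc. 2022. ``Projection Bias in Effort Choices.'' \emph{Games and Economic Behavior} 135: 368--393. arXiv:2104.04327.

Kleinberg, Jon, Sigal Oren, and Manish Raghavan. 2016. ``Planning Problems for Sophisticated Agents with Present Bias.'' In \emph{Proceedings of the 2016 ACM Conference on Economics and Computation}. arXiv:1603.08177.

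Loewenstein, George, Ted O'Donoghue, and Matthew Rabin. 2003. ``Projection Bias in Predicting Future Utility.'' \emph{Quarterly Journal of Economics} 118 (4): 1209--1248.

Milgrom, Paul, and Chris Shannon. 1994. ``Monotone Comparative Statics.'' \emph{Econometrica} 62 (1): 157--180.

O'Donoghue, Ted, and Matthew Rabin. 1999. ``Doing It Now or Later.'' \emph{American Economic Review} 89 (1): 103--124.

Pollak, Robert A. 1968. ``Consistent Planning.'' \emph{Review of Economic Studies} 35 (2): 201--208.

Strotz, Robert H. 1955. ``Myopia and Inconsistency in Dynamic Utility Maximization.'' \emph{Review of Economic Studies} 23 (3): 165--180.

\end{document}
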